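\documentclass[oneside,letterpaper]{amsart}

\usepackage{hyperref}
\usepackage{enumerate}
\usepackage{amssymb}

\providecommand{\Z}{\mathbb{Z}}
\providecommand{\N}{\mathbb{N}}
\providecommand{\Q}{\mathbb{Q}}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Var}{Var}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\numberwithin{equation}{section}

\begin{document}

\title[The Asymmetric Random Rado Conjecture]{A Counterexample to the Asymmetric Random Rado Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We disprove, for every number of colors, the conjecture of Aigner-Horev and Person on the threshold for the asymmetric form of Rado's Theorem in random sets of integers. We also prove the conjecture under a density condition which covers all single equations. Both proofs rely on counting lattice points with prescribed entries.
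\end{abstract}

\maketitle

\section{Introduction}

Let $A$ be a nonzero integer matrix. A \emph{proper solution} of $A$ is a vector in $\ker(A)$ whose entries are distinct positive integers. We call $A$ a \emph{Rado matrix} if it has a proper solution and every finite coloring of $\N$ leaves some vector of $\ker(A)$ monochromatic. For a set $S\subseteq\N$ we write $S\to(A_1,\dots,A_r)$ if, however $S$ is colored with the colors $1,\dots,r$, some $A_i$ has a proper solution with all its entries in color $i$. The random set $[n]_p$ contains each element of $[n]=\{1,\dots,n\}$ independently with probability $p$. An event holds \emph{with high probability} if its probability tends to $1$ as $n\to\infty$.

Rado's Theorem \cite{rado} describes the matrices for which monochromatic solutions cannot be avoided. \emph{Random Ramsey Theory} asks how sparse a random set can be while keeping this property. When all colors are assigned the same matrix, the answer is due to R\"odl and Ruci\'nski \cite{rr} and to Friedgut, R\"odl and Schacht \cite{frs} (see also \cite{ht}). The threshold for $[n]_p\to(A,\dots,A)$ is $n^{-1/m(A)}$ for any number $r\ge2$ of colors, where $m(A)$ is the first of the two densities below.

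\begin{definition}
For a set $W$ of columns of a Rado matrix $A$, let $A_{\widehat W}$ be the matrix that remains when these columns are deleted, and put
$$\rho_A(W)=|W|+\rank(A_{\widehat W})-\rank(A).$$
This is the dimension of the projection of $\ker(A)$ to the coordinates in $W$. For Rado matrices $A$ and $B$ with $m(A)\ge m(B)$, the densities are
$$m(A)=\max_{|W|\ge2}\frac{|W|-1}{\rho_A(W)-1}\qquad\text{and}\qquad m(A,B)=\max_{|W|\ge2}\frac{|W|}{\rho_A(W)-1+1/m(B)}.$$
\end{definition}

The denominators are positive because $\rho_A(W)=2$ whenever $|W|=2$. Indeed, otherwise two entries of every positive solution would have a fixed ratio $\lambda>1$, and coloring $x$ by the parity of $\lfloor\log_\lambda x\rfloor$ would separate them. As an illustration, if $A$ and $B$ describe arithmetic progressions with $k\ge\ell\ge3$ terms, then $m(A)=k-1$ and $m(A,B)=k(\ell-1)/\ell$.

For different matrices in different colors, the following threshold was proposed.

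\begin{conjecture}[Aigner-Horev, Person \cite{ahp}]\label{conj}
Let $r\ge2$ and let $A_1,\dots,A_r$ be Rado matrices with $m(A_1)\ge\dots\ge m(A_r)$. There are constants $c,c'>0$ such that
$$\lim_{n\to\infty}\mathbb P\big([n]_p\to(A_1,\dots,A_r)\big)=\begin{cases}0&\text{if }p\le c\,n^{-1/m(A_1,A_2)},\\ 1&\text{if }p\ge c'n^{-1/m(A_1,A_2)}.\end{cases}$$
\end{conjecture}

The second line, known as the \emph{$1$-statement}, was proved in full in \cite{ahp}. The first line, the \emph{$0$-statement}, was proved by Zohar \cite{zohar} for arithmetic progressions and by Hancock and Treglown \cite{ht} for single equations. To our knowledge the general case has remained open. Conjecture \ref{conj} is the arithmetic counterpart of the Kohayakawa--Kreuter Conjecture for random graphs \cite{kk}. That conjecture is now a theorem: its $1$-statement is due to Mousset, Nenadov and Samotij \cite{mns}, and its $0$-statement was completed by Christoph, Martinsson, Steiner and Wigderson \cite{cmsw}.

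Our main theorem shows that the integers behave differently from graphs. It also gives a general condition under which the predicted threshold is correct.

\begin{theorem}\label{thm:main}
Let $r\ge2$.
\begin{enumerate}[(i)]
\item Conjecture \ref{conj} is false for $r$ colors. More precisely, there are Rado matrices $A$ and $B$ with $m(A)>m(B)$, and a number $\varepsilon>0$, such that with high probability
$$[n]_p\to(A,\underbrace{B,\dots,B}_{r-1})\qquad\text{whenever}\qquad p\ge n^{-1/m(A,B)-\varepsilon}.$$
Both systems are translation invariant, and $B$ is a single equation.
\item Conjecture \ref{conj} is true for $A_1,\dots,A_r$ if the number of indices $i$ with $m(A_i)\ge m(A_2)$ is at least $m(A_1,A_2)$.
\end{enumerate}
\end{theorem}

The first corollary extends the theorem of Hancock and Treglown on single equations to systems of any size.

\begin{corollary}\label{cor:two}
Conjecture \ref{conj} holds whenever $m(A_1,A_2)\le2$. In particular it holds if $m(A_1)\le2$, which is the case when $A_1$ is a single equation.
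\end{corollary}

The second describes an effect which occurs neither in the symmetric theorem nor for the graphs covered by the Kohayakawa--Kreuter Conjecture.

\begin{corollary}\label{cor:colors}
There are Rado matrices $A$ and $B$ with $m(A)>m(B)$ such that the threshold for $[n]_p\to(A,B,\dots,B)$ is $n^{-1/m(A,B)}$ for every large enough number of colors, but is smaller by a power of $n$ for two colors.
\end{corollary}

Lattice point counts like ours appear in the rainbow version of Rado's Theorem by De Loera, La Haye, Montejano, Oliveros and Rold\'an-Pensado \cite{dlmor}. They count all solutions with Ehrhart's Theorem, and they count the solutions with two prescribed entries by deleting two columns and taking the rank. Comparing the two counts shows that small color classes cannot spoil every solution. We use these counts with any number of prescribed entries, as is also done in \cite{rr}. For part \emph{(i)} we design a finite configuration in which a similar principle holds: a color class with no proper solution of $B$ is small, and small classes cannot meet every solution of $A$. The counts then place this configuration in $[n]_p$ below the conjectured threshold.

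Part \emph{(ii)} adapts two ideas from random graphs. The exploration with a bounded number of irregular steps follows Nenadov and Steger \cite{ns}, and splitting a small configuration into independent sets is the analogue of the decompositions into sparse graphs in \cite{ksw,cmsw}.

Section 2 contains the proofs. In Section 3 we compute the threshold for two families of systems and bound it for our counterexample.

\section{Proof of Theorem \ref{thm:main} and its corollaries}

We begin with the lattice point counts. Let $S$ be a finite set and $\Lambda$ a subspace of $\Q^S$. For $U\subseteq S$, let $\rho_\Lambda(U)$ be the dimension of the projection of $\Lambda$ to $\Q^U$. We say that $U$ is \emph{independent} in $\Lambda$ if $\rho_\Lambda(U)=|U|$.

\begin{lemma}\label{lem:count}\mbox{}
\begin{enumerate}[(a)]
\item For every $U\subseteq S$, at most $n^{\dim\Lambda-\rho_\Lambda(U)}$ vectors of $\Lambda\cap[n]^S$ have prescribed entries on $U$.
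\item If $\Lambda$ contains a vector with distinct positive entries, then $\Lambda\cap[n]^S$ contains $\Omega(n^{\dim\Lambda})$ vectors with distinct entries.
\end{enumerate}
\end{lemma}

\begin{proof}
The vectors in \emph{(a)} lie in an affine space of dimension $\dim\Lambda-\rho_\Lambda(U)$, so they are determined by that many coordinates. In \emph{(b)}, the rational polytope $\Lambda\cap[0,1]^S$ has dimension $\dim\Lambda$, so its $n$-th dilate has $\Omega(n^{\dim\Lambda})$ integer points \cite[Chapter 3]{beckrobins}. Those with a zero entry or a repeated entry lie in finitely many proper subspaces of $\Lambda$. By \emph{(a)} there are $O(n^{\dim\Lambda-1})$ of them.
\end{proof}

The next lemma builds the configuration behind the counterexample. Its proof uses this case of the Frankl--Wilson Theorem \cite{fw}: if $t$ is prime, then a family of $(2t-1)$-subsets of a $6t$-set in which no two members share exactly $t-1$ elements has at most $\binom{6t}{t-1}$ members.

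\begin{lemma}\label{lem:config}
Let $r\ge2$, let $s$ be large enough in terms of $r$, and put $R=6s-2$. There are a prime $t$ and finite sets $X\subseteq C\subseteq\Z^{6s}$ with the following properties.
\begin{enumerate}[(a)]
\item Some linear functional equals $1$ on $C$. The span of $C$ has dimension $R$, and the span of each $U\subseteq C$ has dimension at least $R|U|/|C|$.
\item $|X|>\left(1-\frac1{2tR}\right)|C|$ and $|X|>2R$.
\item Every set of $6t$ points of $C$ contains two disjoint $t$-subsets with the same sum.
\item For every $H\subseteq C$ with $|H|\le6rt$ there is an invertible linear map $g$ of $\Q^{6s}$ with $g(X)\subseteq C\setminus H$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose a prime $t$ with $60s\log_2s<t\le120s\log_2s$, and put
$$P=s^4,\qquad M=P^2+P,\qquad j=\lceil 6rt/s\rceil=O(r\log s).$$
We may assume that $j<s$ and $4t\le s^2$. Name the standard basis vectors of $\Q^{6s}$ as $e_{a,i}$ and $u_{a,l}$, where $a\in[3]$ and $i,l\in[s]$. For $\mathbf i=(i_1,i_2,i_3)\in[s]^3$ and an integer array $y=(y_{a,l})$, write
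$$v(\mathbf i,y)=e_{1,i_1}+e_{2,i_2}+e_{3,i_3}+\sum_{a,l}y_{a,l}u_{a,l}.$$
We call $i_a$ the \emph{$a$-th index} of this point. Define
\begin{align*}
C&=\big\{v(\mathbf i,y):\ \mathbf i\in[s]^3,\ \ y_{a,l}\in[M]\text{ for all }a,l\big\},\\
X&=\big\{v(\mathbf i,y):\ \mathbf i\in[s]^3\setminus[j]^3,\ \ y_{a,l}\in[P^2]\setminus P\Z\text{ for all }a,l\big\}.
\end{align*}

\noindent\emph{(a):}
The sum of the coordinates along $e_{1,1},\dots,e_{1,s}$ equals $1$ on $C$. The set $G=\{v(\mathbf i,0):\mathbf i\in[s]^3\}$ spans a space of dimension $3s-2$, so $C$ spans one of dimension $R$.

Pick $3s-2$ independent vectors in $G$ and apply a random permutation to each of the three indices. The vectors stay independent and each becomes uniformly distributed in $G$. Taking expectations, we see that every $G'\subseteq G$ has rank at least $(3s-2)|G'|/|G|$.

Now let $U\subseteq C$ be nonempty, and let $G'\subseteq G$ be its projection along the vectors $u_{a,l}$. Suppose that each fiber $\{y:v(\mathbf i,y)\in U\}$ lies in an affine hyperplane of $\Q^{3s}$. Then $|U|\le|C|/M\le|C|/R$, and there is nothing to prove. Otherwise the span of $U$ contains every $u_{a,l}$, and its dimension is
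$$3s+\rank(G')\ge R\,\frac{|G'|}{|G|}\ge R\,\frac{|U|}{|C|}.$$

\noindent\emph{(b):}
We have
$$\frac{|X|}{|C|}=\left(1-\frac{j^3}{s^3}\right)\left(\frac{P-1}{P+1}\right)^{3s}\ge1-\frac{j^3+6}{s^3}.$$
Since $j^3=O(r^3\log^3s)$ and $2tR=O(s^2\log s)$, both inequalities hold for large $s$.\\

\noindent\emph{(c):}
Each coordinate of a sum of $2t-1$ points of $C$ takes one of at most $2tM\le s^{10}$ values. So there are at most $s^{60s}<2^t$ such sums. On the other hand,
$$\binom{6t}{2t-1}\Big/\binom{6t}{t-1}=\prod_{i=t}^{2t-1}\frac{6t-i+1}{i}>2^t.$$
Hence, among any $6t$ points, more than $\binom{6t}{t-1}$ subsets of size $2t-1$ have the same sum. By the Frankl--Wilson Theorem two of them share exactly $t-1$ points. Removing the shared points leaves the required $t$-sets.\\

\noindent\emph{(d):}
Call the pair $(a,i)$ \emph{heavy} if more than $s$ points of $H$ have $a$-th index $i$, and \emph{light} otherwise. As $|H|\le js$, there are at most $j$ heavy pairs for each $a$. Choose permutations $\sigma_1,\sigma_2,\sigma_3$ of $[s]$ such that $(a,\sigma_a(i))$ is light whenever $i>j$.

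For each light pair $(a,i)$, list the points of $H$ with $a$-th index $i$. The list has at most $s$ entries. If it has an $l$-th entry, let $T_{a,i,l}\in\{0,\dots,P-1\}$ be the residue modulo $P$ of the $u_{a,l}$-coordinate of that entry. In all other cases, including the heavy pairs, put $T_{a,i,l}=0$. Define $g$ by
$$g(u_{a,l})=u_{a,l},\qquad g(e_{a,i})=e_{a,\sigma_a(i)}+\sum_{l=1}^sT_{a,\sigma_a(i),l}\,u_{a,l}.$$
This map is invertible. It sends $v(\mathbf i,y)$ to the point with indices $\sigma_a(i_a)$ and with $u_{a,l}$-coordinates $y_{a,l}+T_{a,\sigma_a(i_a),l}$. Therefore $g(X)\subseteq C$.

Suppose that $v(\mathbf i,y)\in X$ is sent to a point of $H$. Choose $a$ with $i_a>j$. The pair $(a,\sigma_a(i_a))$ is light, so the image is the $l$-th entry of its list for some $l$. Then
$$y_{a,l}+T_{a,\sigma_a(i_a),l}\equiv T_{a,\sigma_a(i_a),l}\pmod P.$$
Thus $P$ divides $y_{a,l}$, against the definition of $X$.
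\end{proof}

We turn to the main theorem. For part \emph{(ii)} we need Edmonds' Partition Theorem \cite{edmonds} in the following form: if $|U|\le q\,\rho_\Lambda(U)$ for every $U\subseteq S$, then $S$ can be colored with $q$ colors so that each color class is independent in $\Lambda$.

\begin{proof}[Proof of Theorem \ref{thm:main}]\mbox{}

\noindent\emph{(i):}
Take $R$, $t$, $X$ and $C$ from Lemma \ref{lem:config}. Let $\Lambda_C\subseteq\Q^C$ and $\Lambda_X\subseteq\Q^X$ consist of the restrictions to $C$ and to $X$ of the linear functionals on $\Q^{6s}$. Each of these spaces contains the all-ones vector and a vector with distinct entries, so each contains a vector with distinct positive integer entries.

Let $A$ be an integer matrix of full row rank with kernel $\Lambda_X$, and let $B$ be the matrix of the equation
$$x_1+\dots+x_t=x_{t+1}+\dots+x_{2t}.$$
Both kernels contain the constant vectors and a proper solution, so both are Rado matrices. Every proper subset $W$ of the columns of $B$ has $\rho_B(W)=|W|$, which gives $m(B)=\frac{2t-1}{2t-2}$. Now take $W$ to be the set of all columns of $A$, so that $\rho_A(W)\le R$. By Lemma \ref{lem:config}\emph{(b)} we get $m(A)\ge\frac{|X|-1}{R-1}>2>m(B)$ and
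\begin{equation}\label{eq:gap}
\frac1{m(A,B)}\le\frac{R-\frac1{2t-1}}{|X|}<\frac R{|C|}.
\end{equation}
Fix $\varepsilon>0$ with $1/m(A,B)+\varepsilon<R/|C|$, and let $p\ge n^{-1/m(A,B)-\varepsilon}$.

Let $N$ be the number of vectors in $\Lambda_C$ whose entries are distinct elements of $[n]_p$. Lemma \ref{lem:count}\emph{(b)} gives $\mathbb EN=\Omega(n^Rp^{|C|})$. Consider two vectors of $\Lambda_C\cap[n]^C$, each with distinct entries, and let $U$ be the set of positions at which the second takes a value that occurs in the first. By Lemma \ref{lem:count}\emph{(a)} there are $O(n^{2R-\rho_{\Lambda_C}(U)})$ such pairs for a given $U$. Pairs with $U=\emptyset$ give independent events. Since $\rho_{\Lambda_C}(U)$ is the dimension of the span of $U$, Lemma \ref{lem:config}\emph{(a)} yields
$$\frac{\Var N}{(\mathbb EN)^2}\le\sum_{\emptyset\ne U\subseteq C}O\left(n^{-\rho_{\Lambda_C}(U)}p^{-|U|}\right)\le\sum_{\emptyset\ne U\subseteq C}O\left(\big(n^{R/|C|}p\big)^{-|U|}\right)=o(1).$$
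So with high probability some linear functional $\lambda$ maps $C$ injectively into $[n]_p$.

Given an $r$-coloring of $[n]_p$, pull it back to $C$ through $\lambda$. If one of the colors $2,\dots,r$ appears on $6t$ points of $C$, then Lemma \ref{lem:config}\emph{(c)} gives a proper solution of $B$ in that color. Otherwise apply Lemma \ref{lem:config}\emph{(d)} to the set $H$ of points whose color is not $1$. The restriction of $\lambda\circ g$ to $X$ is then a proper solution of $A$ in color $1$.\\

\noindent\emph{(ii):}
The $1$-statement is the theorem of \cite{ahp}, so we prove the $0$-statement. Let $q\ge2$ be the number of indices with $m(A_i)\ge m(A_2)$. We will only use the colors $1,\dots,q$. Put
$$\theta=\frac1{m(A_1,A_2)}\ge\frac1q\qquad\text{and}\qquad\tau=\frac1{m(A_2)}\in(0,1).$$
We have $\rho_{A_1}(W)-1\ge(|W|-1)/m(A_1)$ for $|W|\ge2$, with equality for some $W$. It follows that $\theta=\tau$ if $m(A_1)=m(A_2)$, and that $\theta<\tau$ otherwise. In the rest of the proof, \emph{bounded} means bounded in terms of the matrices, and $p\le cn^{-\theta}$ with $c\le1$.

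For each $i\le q$ with $m(A_i)=m(A_2)$, let $W_i$ be an inclusion-minimal set attaining the maximum in $m(A_i)$. If $\theta<\tau$, let $W_1$ attain the maximum in $m(A_1,A_2)$. Let $L_i$ be the projection of $\ker(A_i)$ to $W_i$, and let $k$ be the largest of the sizes $|W_i|$. An \emph{$i$-copy} is a vector of $L_i$ whose entries are distinct elements of $[n]_p$. It is enough to find a coloring with no $i$-copy in color $i$.

We treat an $i$-copy $Y$ as a set which remembers $i$ and the positions of its elements. For $U\subseteq Y$ we write $\rho_Y(U)$ for the value of $\rho_{A_i}$ on the positions of $U$. A rational function \emph{respects} $Y$ if its values on $Y$ form a vector of $L_i$. If $m(A_i)=m(A_2)$, then $|Y|\ge3$, and the choice of $W_i$ gives, for nonempty $U\subseteq Y$,
\begin{equation}\label{eq:balanced}
\rho_Y(U)\ge1+\tau(|U|-1),\quad\text{with equality exactly when $|U|=1$ or $U=Y$.}
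\end{equation}
Hence removing one element from such a $Y$ lowers $\rho_Y$ by at most $\tau<1$, that is, not at all. In other words,
\begin{equation}\label{eq:coloop}
\text{no function that respects $Y$ is nonzero at exactly one element of $Y$.}
\end{equation}

A \emph{system} is a nonempty set $S\subseteq[n]_p$ together with a set of \emph{listed} copies contained in it. Let $\Lambda_S\subseteq\Q^S$ be the space of functions that respect all listed copies. This space contains the identity function $x\mapsto x$. Put
$$f(S)=\dim\Lambda_S-\theta|S|.$$
All values of $f$ are integer multiples of a fixed $\delta>0$, since $\theta$ is rational. The \emph{graph} of a system joins each listed copy to its elements. The \emph{excess} of a connected graph is the number of its edges outside a spanning tree.

\begin{claim}\label{cl:sparse}
Let $\kappa$ be a constant.
\begin{enumerate}[(a)]
\item With high probability, every system with $|S|\le\kappa$ satisfies $\rho_{\Lambda_S}(U)\ge\theta|U|$ for all $U\subseteq S$. In particular $f(S)\ge0$, and $S$ has a $q$-coloring whose classes are independent in $\Lambda_S$.
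\item If $c$ is small enough in terms of $\kappa$, then with high probability $f(S)\ge0$ for every system whose graph is connected and has excess at most $\kappa$.
\end{enumerate}
\end{claim}

\begin{proof}
In \emph{(a)} there are finitely many isomorphism types of pairs $(S,U)$. For each type, the elements of $U$ form a vector in a fixed space of dimension $\rho_{\Lambda_S}(U)$. By Lemma \ref{lem:count}\emph{(a)} the type occurs with probability at most $n^{\rho_{\Lambda_S}(U)}p^{|U|}$, which tends to $0$ if the inequality fails. The coloring comes from Edmonds' Theorem, since $\theta\ge1/q$.

In \emph{(b)}, a system with $v$ elements has at most $v+\kappa$ listed copies. Its type is determined by a tree on at most $2v+\kappa$ vertices, at most $\kappa$ further edges, and labels from a bounded set on the vertices and edges. There are at most $4^w$ unlabeled trees on $w$ vertices, so there are at most $K^v$ types for some constant $K$. A type with $f<0$ occurs with probability at most $n^{\dim\Lambda_S}p^v\le c^vn^{-\delta}$. For $c\le1/(2K)$, these probabilities add up to at most $n^{-\delta}$.
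\end{proof}

We apply Claim \ref{cl:sparse} with three bounded values of $\kappa$, none of which depends on $c$. From now on we assume its conclusions.

Next we divide $[n]_p$ into systems called \emph{blocks}. At first every block is a single element with no listed copies. A copy is \emph{free} if it is independent in $\bigoplus_Q\Lambda_Q$, where $Q$ runs over the current blocks. If $\theta=\tau$ we keep the singletons, and call all of them \emph{active} and \emph{simple}.

If $\theta<\tau$, then as long as there is a free $1$-copy, we merge the blocks that it meets and add it to their lists. Each merge lowers $\dim\bigoplus_Q\Lambda_Q$ by
$$|W_1|-\dim L_1=(|W_1|-1)(1-\theta)+(\tau-\theta)>0,$$
so the process stops. A merge involves at most $|W_1|$ blocks. By induction, a block with $w$ listed copies therefore has $f\le1-\theta-w(\tau-\theta)$. The first block with $w>1/(\tau-\theta)$ would have bounded size and $f<0$, which Claim \ref{cl:sparse}\emph{(a)} forbids. Thus all blocks have bounded size. In this case we call a block \emph{active} if $w\ge1$ and \emph{simple} if $w=1$.

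In both cases every block has a connected graph, and an active block $Q$ has $f(Q)\le1-\tau$, with equality only if it is simple. Any two elements of a simple block $Q$ are independent in $\Lambda_Q$.

A \emph{constraint} is a free copy all of whose elements lie in active blocks. No free $1$-copy is left when $\theta<\tau$, so every constraint satisfies \eqref{eq:balanced} and \eqref{eq:coloop}. We look for a $q$-coloring such that
\begin{enumerate}[(1)]
\item the inactive blocks, which are singletons, have color $1$;
\item in each block $Q$, the color classes are independent in $\Lambda_Q$;
\item no constraint is monochromatic.
\end{enumerate}
Such a coloring has no $i$-copy in color $i$. Indeed, that copy would be free by (2). It would then be a constraint, because inactive blocks exist only when $\theta<\tau$, and in that case $i\ne1$. This contradicts (3).

We first set aside the constraints that are easy to satisfy. Suppose that a block $Q$ meets some remaining constraint, and that two elements $x\in Q$ and $y\notin Q$ lie in every remaining constraint that meets $Q$. Then we record $(Q,x,y)$ and remove those constraints. The constraints left when no such triple exists form the \emph{core}. We divide the core into \emph{components} by linking constraints that meet a common block.

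\begin{claim}\label{cl:core}
If $c$ is small enough, each component of the core meets a bounded number of blocks.
\end{claim}

\begin{proof}
We explore a component by growing a system $S$, starting from one of the blocks it meets. A constraint of the component is \emph{available} if it meets $S$ and is not contained in $S$. A \emph{step} takes an available constraint $Y$, adds to $S$ the blocks that meet $Y$ together with their lists, and lists $Y$. We stop when nothing is available. At that moment $S$ contains the whole component.

A step is \emph{regular} if $Y$ has exactly one element in $S$, called its \emph{root}, and its other elements lie in distinct simple blocks. A regular step is a \emph{leaf} until the constraint of a later step meets one of the blocks it added. A regular step is \emph{extending} if its root lies in a block added by a current leaf. We take an extending step only when no other step is possible.

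Consider a step with $U=Y\cap S$ and $h=|Y\setminus U|$, which adds the blocks $Q_1,\dots,Q_l$, where $l\le h$. Once the values of a function on $S$ are prescribed, respecting $Y$ confines its values on $Y\setminus U$ to an affine space of dimension $\rho_Y(Y)-\rho_Y(U)\le\tau h$. Since $Y$ is free, these $h$ coordinates are independent in $\bigoplus_i\Lambda_{Q_i}$. So the change in $f(S)$ is at most
$$\sum_{i=1}^lf(Q_i)-h+\rho_Y(Y)-\rho_Y(U)\le(1-\tau)l-(1-\tau)h\le0.$$
If the step is irregular, then $|U|\ge2$, or some $Q_i$ is not simple, or $l<h$. In each case one of these inequalities is strict, and $f(S)$ drops by at least $\delta$.

The graph of $S$ is always connected, and $f(S)\le1-\tau$ throughout. The excess is bounded at the start, is unchanged by regular steps, and grows by a bounded amount in an irregular step. Claim \ref{cl:sparse}\emph{(b)}, with a suitable bounded $\kappa$, now has two consequences. First, there are at most $1/\delta$ irregular steps. Second, at every moment,
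\begin{equation}\label{eq:implied}
\text{each function in $\Lambda_S$ respects each constraint contained in $S$.}
\end{equation}
Indeed, listing a constraint that violates \eqref{eq:implied} would lower the dimension and produce a system of bounded excess with $f\le-\tau$.

Let $Y=\{x,y_1,\dots,y_l\}$ be the constraint of a current leaf, with root $x$ and $y_i\in Q_i$. Note that $l\ge2$. Put $S^-=S\setminus\bigcup_iQ_i$. We show that
\begin{equation}\label{eq:leaf}
\begin{gathered}
\text{every constraint $Z\subseteq S$ that meets some $Q_i$}\\
\text{consists of $y_1,\dots,y_l$ and one element of $S^-$.}
\end{gathered}
\end{equation}
Every listed copy other than $Y$ lies inside one of the pieces $S^-,Q_1,\dots,Q_l$, and $Y$ has one element in each piece. So a function on $Y$ that respects $Y$ can be extended to $\Lambda_S$ separately on each piece. A multiple of the identity is always one possible extension.

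Let $I$ be the set of those $y_i$ for which $Z$ meets $Q_i$, and let $E$ be the direct sum of the corresponding spaces $\Lambda_{Q_i}$. Put $U=Z\cap S^-$ and $h=|Z\setminus U|\ge|I|$. The set $Z\setminus U$ is independent in $E$, because $Z$ is free.

Suppose that $U=\emptyset$. The restrictions of the functions in $\Lambda_S$ form a subspace of $E$ of codimension $|I|-\rho_Y(I)$. By \eqref{eq:implied} they respect $Z$, which is a condition of codimension $(1-\tau)(h-1)>0$. Hence
$$|I|-\rho_Y(I)\ge(1-\tau)(h-1).$$
The left side is $0$ if $|I|=1$, and by \eqref{eq:balanced} it is less than $(1-\tau)(|I|-1)$ otherwise. This contradiction shows that $U\ne\emptyset$.

Now restrict only the functions in $\Lambda_S$ that vanish on $S^-$. They form a subspace of $E$ of codimension $|I|-\rho_Y(I\cup\{x\})+1$. They respect $Z$ and vanish on $U$, so \eqref{eq:balanced} gives
$$(1-\tau)|I|\ge|I|-\rho_Y(I\cup\{x\})+1\ge h-\rho_Z(Z)+\rho_Z(U)\ge(1-\tau)h.$$
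Equality must hold throughout. Hence $I=\{y_1,\dots,y_l\}$, $|U|=1$, and $Z$ has exactly one element $z_i$ in each $Q_i$. If $z_i\ne y_i$, then some function in $\Lambda_{Q_i}$ vanishes at $y_i$ but not at $z_i$, as $Q_i$ is simple. Its extension by zero lies in $\Lambda_S$, which contradicts \eqref{eq:implied} and \eqref{eq:coloop} for $Z$. This proves \eqref{eq:leaf}.

By the definition of the core, applied to $(Q_2,y_2,y_1)$, some constraint $Z$ of the component meets $Q_2$ and misses $y_1$ or $y_2$. By \eqref{eq:leaf} it is available. In particular no leaf exists when the exploration stops. An irregular step destroys at most $k$ leaves, an extending step keeps their number unchanged, and any other regular step increases it by one. Consequently at most $(k+1)/\delta$ steps are not extending.

It remains to see that each extending step is followed by a step that is not extending. Let the extending step have constraint $Y'$ and turn $S$ into $S'$. We may assume that its root lies in the block $Q_1$ of the leaf $Y$ above. Take $Z$ as in the last paragraph, and suppose that $Z\subseteq S'$. Since $Z\not\subseteq S$, we can apply \eqref{eq:leaf} to the new leaf $Y'$. It shows that $Z$ has just one element in $S$, and that element lies in $Q_2$. As $\rho_Y(\{y_1,y_2\})=2$, some function in $\Lambda_S$ is zero on $Q_1$ and is the identity on $Q_2$. Its extension by zero lies in $\Lambda_{S'}$, which again contradicts \eqref{eq:implied} and \eqref{eq:coloop}. So $Z$ is still available. It meets $Q_2$, which no longer belongs to a leaf, so it offers a step that is not extending.

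Thus there are at most $2(k+1)/\delta$ steps, and each adds fewer than $k$ blocks.
\end{proof}

We can now define the coloring. For each component of the core, form the system $S$ made of the blocks it meets, with their listed copies and with the constraints of the component. It has bounded size by Claim \ref{cl:core}, so Claim \ref{cl:sparse}\emph{(a)} colors it with classes independent in $\Lambda_S$. This gives (2) for its blocks. It also gives (3) for its constraints, since these are dependent in $\Lambda_S$. Color the other unrecorded blocks so that (1) and (2) hold.

Finally, go through the records $(Q,x,y)$ from last to first. The block $Q$ meets no constraint of the core, so it is still uncolored. The block of $y$ met a remaining constraint when $Q$ was recorded. It was therefore not recorded before $Q$, and is already colored. Color $Q$ as in (2), and permute the colors on $Q$ so that $x$ and $y$ differ. Every constraint removed with this record contains $x$ and $y$, so (3) holds.
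\end{proof}

The two corollaries follow quickly.

\begin{proof}[Proof of Corollary \ref{cor:two}]
The indices $1$ and $2$ always satisfy $m(A_i)\ge m(A_2)$, so Theorem \ref{thm:main}\emph{(ii)} applies when $m(A_1,A_2)\le2$. For $|W|\ge2$ we have $\rho_{A_1}(W)-1+1/m(A_2)\ge|W|/m(A_1)$, and so $m(A_1,A_2)\le m(A_1)$. If $A_1$ is a single equation, then $\rho_{A_1}(W)\ge\max\{2,|W|-1\}$, and so $m(A_1)\le2$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:colors}]
Take the matrices of Theorem \ref{thm:main}\emph{(i)} for two colors. Part \emph{(ii)} applies to $(A,B,\dots,B)$ as soon as there are at least $m(A,B)$ colors.
\end{proof}

\section{Examples}

We first apply Corollary \ref{cor:two} to a family of systems that generalizes the Sidon equation. For $k\ge2$, let $E_k$ be the $(k-1)\times2k$ matrix of
$$x_1+y_1=x_2+y_2=\dots=x_k+y_k.$$
Its kernel contains the constant vectors and the proper solution $x_i=i$, $y_i=2k+1-i$, so it is a Rado matrix.

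\begin{theorem}
For $k\ge\ell\ge2$, the threshold for $[n]_p\to(E_k,E_\ell)$ is $n^{-\frac12-\frac{\ell}{2k(2\ell-1)}}$.
\end{theorem}

\begin{proof}
Let $W$ contain $a$ complete pairs $\{x_i,y_i\}$ and $b$ other variables. Then $\rho_{E_k}(W)=a+b+1$ if $a\ge1$, and $\rho_{E_k}(W)=b$ if $a=0$. It follows that $m(E_k)=2-1/k$, so Corollary \ref{cor:two} applies.

Put $\tau=1/m(E_\ell)=\ell/(2\ell-1)$. For $a\ge1$, the quotient in the definition of $m(E_k,E_\ell)$ is $1+\frac{a-\tau}{a+b+\tau}$, which is largest for $a=k$ and $b=0$. For $a=0$ it is at most $\frac2{1+\tau}$, which is the value for $a=1$ and $b=0$. Hence $m(E_k,E_\ell)=2k/(k+\tau)$.
\end{proof}

With more colors, denser systems are covered as well. Let $D_d$ describe the Brauer configuration $y,x,x+y,\dots,x+(d-2)y$, where $d\ge3$. It is a Rado matrix by Rado's Theorem, and $D_3$ is the Schur equation. Its kernel has dimension $2$, so $m(D_d)=d-1$ and $m(D_d,D_3)=2d/3$. By Theorem \ref{thm:main}\emph{(ii)}, the threshold for $[n]_p\to(D_d,D_3,\dots,D_3)$ is $n^{-3/(2d)}$ whenever there are at least $2d/3$ colors.

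We close with the pair $(A,B)$ of Theorem \ref{thm:main}\emph{(i)}. It is very large and the resulting $\varepsilon$ is very small. For two colors one may take $s=2^{70}$, and we have not tried to optimize this. If $p=o(n^{-R/|X|})$, then Lemma \ref{lem:count}\emph{(a)} shows that with high probability $[n]_p$ contains no proper solution of $A$ at all. So the threshold for this pair lies between $n^{-R/|X|}$ and $n^{-R/|C|}$, and by \eqref{eq:gap} both are below $n^{-1/m(A,B)}$. We have not determined its exact value, nor the exact class of matrices for which Conjecture \ref{conj} holds.

\end{document}
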